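\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{Per-symbol access-optimal convertible codes\\ with asymptotically optimal field sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convertible code in the merge regime turns $\zeta$ codewords of dimension $k$ into one codeword of dimension $\zeta k$. It is per-symbol access-optimal if each new parity symbol is computed from a single symbol of each initial codeword. For general parameters, the best known MDS codes with this property need a field of size $O((\zeta k)^{l})$, where $l$ is the number of new parity symbols.

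In this paper, we show that for every fixed $\zeta$ and fixed numbers of parity symbols, the smallest field size is $(1+o(1))\zeta k$. Our initial code is a Reed--Solomon code. Our final code is linear over a subfield and becomes a Reed--Solomon code after a field automorphism is applied to each coordinate. We also determine exactly for which $\zeta$ Reed--Solomon codewords can be merged in this way into a code that is linear over the whole field, with field size $O(k)$. Above an explicit threshold, the field size must be $\Omega(k^{9/8})$, and the exponent approaches $2$ as $l$ and $\zeta$ grow.
\end{abstract}

\section{Introduction}

The reliability of disks changes as they age, and a storage system can save much space by adapting its erasure code to these changes \cite{KRG19}. Data that is already stored must then be moved from an \emph{initial code} to a \emph{final code}. Maturana and Rashmi \cite{MR22} formalized this task as \emph{code conversion} and determined how many symbols must be accessed when several MDS codewords are merged into one.

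Their general construction uses a very large field. Kong \cite{Kong24} reached a field of linear size by placing the initial codewords on different cosets inside one long Reed--Solomon code. The Vandermonde matrices of these cosets differ only by row operations, so the parities of one initial code serve for all of them. This construction was refined and generalized in \cite{GCT24,SFG25,RKSVK25}.

These schemes, in general, rely on a coordinator that collects the old parities and mixes them. If every new node downloads its own inputs, the same symbols are read many times. Ramkumar et al.\ \cite{RKSVK25} therefore singled out \emph{per-symbol} access-optimal codes, in which a new node reads just one symbol of each initial codeword. Their constructions have linear field size as long as the number of merged codewords is at most the number of initial parities. They leave the remaining parameters open.

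In this paper, we determine the asymptotically optimal field size for every fixed number of merged codewords and parities. We follow the idea of \cite{Kong24}, but move the evaluation points by field automorphisms. We then show that, for Reed--Solomon coded data, this departure from linear maps cannot be avoided.

\subsection{The Setup and Related Results}

An $(n,k)_q$ code is a subset of $\F_q^n$ of size $q^k$. It is \emph{MDS} if any $k$ coordinates determine the codeword. All our codes are systematic: a codeword consists of $k$ message symbols followed by $n-k$ parity symbols. The word \emph{linear} means $\F_q$-linear unless a subfield is named. Throughout, $\zeta\geq2$ and $2\leq l^F\leq\min\{k,l^I\}$.

\begin{definition}(cf.\ \cite{MR22,RKSVK25})\label{def:ps}
A $(k+l^I,k;\zeta k+l^F,\zeta k)$ \emph{MDS convertible code} over $\F_q$ consists of a $(k+l^I,k)_q$ MDS code $\mathcal{C}^I$, a $(\zeta k+l^F,\zeta k)_q$ MDS code $\mathcal{C}^F$, and a conversion procedure. The procedure keeps the message symbols of $\zeta$ codewords of $\mathcal{C}^I$ as the message symbols of a codeword of $\mathcal{C}^F$, and computes the $l^F$ new parity symbols. The code is \emph{per-symbol access-optimal} if each new parity symbol is a function of $\zeta$ symbols at prescribed positions, one from each initial codeword.
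\end{definition}

Such a conversion reads at most $\zeta l^F$ symbols and writes $l^F$ symbols. Both numbers are optimal, by \cite{MR22} for linear codes and by \cite{Kong24} for all codes.

The following per-symbol access-optimal codes are known; see the table in \cite{RKSVK25}. The Hankel constructions of \cite{MR22} need $\zeta\leq l^I-l^F+1$. The subgroup constructions of \cite{RKSVK25} have linear field size and need $\zeta\leq l^I$. Shi, Fang and Gao \cite{SFG25} obtain such codes from subgroups of the automorphism group of a rational function field. For unrestricted parameters, the best bound is $q=O((\zeta k)^{l^F})$, due to Chopra, Maturana and Rashmi \cite{CMR24}, who also reach linear size for three parities in characteristic two.

A linear code with generator matrix $(\mathbf{I}\mid\mathbf{P})$ is MDS if and only if its \emph{parity matrix} $\mathbf{P}$ is \emph{superregular}, that is, all its square submatrices are nonsingular. For $u,v\in\F_q^2$, let $\langle u,v\rangle=u_0v_1-u_1v_0$. A \emph{Cauchy matrix} has entries $a_ib_j/\langle u_i,v_j\rangle$, where $a_i,b_j\in\F_q^*$ and the vectors $u_i,v_j$ represent distinct points of the projective line. By an \emph{RS code} we mean a generalized Reed--Solomon code, with $\infty$ allowed as an evaluation point.

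\begin{theorem}\cite{RS85,RL89}\label{thm:cauchy}
Cauchy matrices are superregular. A systematic linear code is an RS code if and only if its parity matrix is a Cauchy matrix.
\end{theorem}

\subsection{Our Contribution}

Our results are as follows.
\begin{itemize}
\item First, for every fixed $\zeta,l^I,l^F$, we show that the smallest field size of a per-symbol access-optimal MDS convertible code is $(1+o(1))\zeta k$ as $k\to\infty$ (Corollary \ref{cor:opt}). The construction is explicit. Its initial code is an RS code, and its final code is linear over a subfield.
\item Second, we settle the case where the initial code is an RS code and the final code is any linear MDS code. For $l^F\geq3$, field size $O(k)$ is possible if and only if $\zeta$ is at most a threshold $\Lambda(l^I,l^F)$. Above the threshold, $q+1\geq k^{9/8}/5$ (Theorem \ref{thm:main}). We compute the threshold whenever $l^I=l^F$.
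\item Third, for larger $\zeta$ we raise the exponent $9/8$ to $2d/(d+1)$, where $d=\lfloor(l^F-1)/2\rfloor\geq 2$ (Theorem \ref{thm:quad}). We also give parameters for which our code exists but no pair of linear codes of any kind does (Corollary \ref{cor:sep}).
\end{itemize}
Two cases are not settled here: $\zeta$ much larger than $\log k$, and the asymptotic field size of linear codes whose initial code is not an RS code. We return to them in Section \ref{sec:con}.

\subsection{Notations}

Let $[n]=\{1,\ldots,n\}$ and $\PP^1(\F_q)=\F_q\cup\{\infty\}$. We represent $x\in\F_q$ by the vector $(x,1)$ and $\infty$ by $(1,0)$, so $\langle x,y\rangle=x-y$ for $x,y\in\F_q$. For $A\subseteq\F_q$, put $h_A(t)=\prod_{a\in A}(t-a)$. A \emph{semilinear map} of $\PP^1(\F_q)$ is a map $u\mapsto\mathbf{M}u^{\sigma}$, where $\mathbf{M}$ is an invertible $2\times2$ matrix and $\sigma$ is an automorphism of $\F_q$. Those with $\sigma=1$ form the group $\PGL_2(\F_q)$, whose elements are determined by the images of three points. We write $N_Q(m)$ for the number of monic irreducible polynomials of degree $m$ over $\F_Q$.

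\subsection{Organization of the Paper}

Section \ref{sec:cons} gives the constructions. Section \ref{sec:lb} proves the lower bounds for linear codes. Section \ref{sec:con} lists open questions, and the appendix computes the threshold.

\section{Constructions of per-symbol access-optimal convertible codes}\label{sec:cons}

We begin with an example, then give a general construction and derive two families of codes from it.

\subsection{An illustrative example}

\begin{example}\label{ex}
We merge eight $(33,30)$ codewords into one $(243,240)$ codeword over $\F_{256}$. There are $30$ irreducible binary polynomials of degree $8$. Let $X\subseteq\F_{256}$ contain one root of each. The $i$-th initial codeword has message symbols $m_{i,x}$, $x\in X$, and parity symbols
$$p_i(0)=\sum_{x\in X}\frac{m_{i,x}}{x},\qquad p_i(1)=\sum_{x\in X}\frac{m_{i,x}}{x-1},\qquad p_i(\infty)=\sum_{x\in X}m_{i,x}.$$
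For $y\in\{0,1,\infty\}$, define the new parity symbol
$$d(y)=\sum_{i=1}^{8}p_i(y)^{2^{i-1}}=\sum_{i=1}^8\sum_{x\in X}\frac{m_{i,x}^{2^{i-1}}}{\langle x^{2^{i-1}},y\rangle}.$$
It uses one symbol of each initial codeword. The $240$ points $x^{2^{i-1}}$ are distinct and lie outside $\F_2$. Hence the symbols $m_{i,x}^{2^{i-1}}$ and $d(y)$ form an RS codeword. Since $m\mapsto m^{2^{i-1}}$ is a bijection, the symbols $m_{i,x}$ and $d(y)$ form a codeword of an MDS code.
\end{example}

\begin{remark}
In \cite{Kong24}, the blocks of evaluation points are the dilates $\alpha^{i-1}X$ of one set. A dilation carries the parities of $X$ to those of $\alpha^{i-1}X$, but in general it mixes them. To avoid the mixing, the map must send parity points to parity points. An element of $\PGL_2(\F_q)$ that fixes three points is trivial, whereas a field automorphism can fix a whole subfield.
\end{remark}

\subsection{A general construction}

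\textbf{Construction I}: Let $X,Y\subseteq\PP^1(\F_q)$ be disjoint, with $|X|=k$ and $|Y|=l^I$. Let $z_1,\ldots,z_{l^F}\in\PP^1(\F_q)$ be distinct. Let $\varphi_i:u\mapsto\mathbf{M}_iu^{\sigma_i}$, $i\in[\zeta]$, be semilinear maps satisfying two conditions.

\emph{Condition 1.} The point $y_{i,j}=\varphi_i^{-1}(z_j)$ belongs to $Y$ for all $i$ and $j$.

\emph{Condition 2.} The sets $\varphi_1(X),\ldots,\varphi_\zeta(X)$ are pairwise disjoint.

Let $\mathcal{C}^I$ be the RS code in which the $i$-th codeword has parity symbols $p_i(y)=\sum_{x\in X}m_{i,x}/\langle x,y\rangle$, $y\in Y$. Define $c_{i,j}\in\F_q^*$ by the vector identity $\mathbf{M}_iy_{i,j}^{\sigma_i}=c_{i,j}z_j$. The final code $\mathcal{C}^F$ has message symbols $m_{i,x}$ and parity symbols
\begin{equation}\label{eq:conv}
d_j=\sum_{i=1}^{\zeta}\frac{c_{i,j}}{\det\mathbf{M}_i}\,p_i(y_{i,j})^{\sigma_i},\qquad j\in[l^F].
\end{equation}
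When every $\sigma_i$ is trivial, this is the principle behind the subgroup constructions of \cite{RKSVK25,SFG25}.

\begin{theorem}\label{thm:cons}
Construction I gives a per-symbol access-optimal MDS convertible code. The code $\mathcal{C}^F$ is linear over the subfield fixed by all $\sigma_i$. It becomes an RS code when $\sigma_i$ is applied to the $i$-th block of message symbols, for each $i$.
\end{theorem}

\begin{proof}
By (\ref{eq:conv}), each $d_j$ uses one symbol of each initial codeword, and $\mathcal{C}^F$ is linear over the stated subfield. We have
$$c_{i,j}\langle\mathbf{M}_ix^{\sigma_i},z_j\rangle=\langle\mathbf{M}_ix^{\sigma_i},\mathbf{M}_iy_{i,j}^{\sigma_i}\rangle=\det\mathbf{M}_i\cdot\langle x,y_{i,j}\rangle^{\sigma_i}.$$
Therefore,
$$d_j=\sum_{i=1}^{\zeta}\sum_{x\in X}\frac{m_{i,x}^{\sigma_i}}{\langle\mathbf{M}_ix^{\sigma_i},z_j\rangle}.$$
The points $\varphi_i(x)$ are distinct by Condition 2. They differ from the $z_j$ by Condition 1, because $X\cap Y=\emptyset$. By Theorem \ref{thm:cauchy}, the symbols $m_{i,x}^{\sigma_i}$ and $d_j$ form an RS codeword. Applying a bijection to a coordinate preserves the MDS property, so $\mathcal{C}^F$ is MDS.
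\end{proof}

\subsection{A family of codes for every number of merged codewords}

\begin{theorem}\label{thm:frob}
Let $Q\geq l^I-1$ be a prime power, let $m\geq\zeta$ and let $q=Q^m$. If $k\leq\lfloor m/\zeta\rfloor N_Q(m)$, then there is a per-symbol access-optimal MDS convertible code over $\F_q$ whose initial code is an RS code and whose final code is $\F_Q$-linear.
\end{theorem}

\begin{proof}
Take $Y\subseteq\PP^1(\F_Q)$ of size $l^I$, distinct $z_j\in Y$, and $\varphi_i(x)=x^{Q^{i-1}}$. Each $\varphi_i$ fixes $Y$ pointwise, so Condition 1 holds.

Choose one root $\beta\in\F_q$ of each monic irreducible polynomial of degree $m$ over $\F_Q$. Let $X$ consist of any $k$ of the elements $\beta^{Q^{\zeta t}}$ with $0\leq t<\lfloor m/\zeta\rfloor$. Since $m\geq2$, these lie outside $Y$. Their images are the elements $\beta^{Q^{\zeta t+i-1}}$. The numbers $\zeta t+i-1$ are distinct and smaller than $m$, so the images are distinct. This is Condition 2, and Theorem \ref{thm:cons} applies.
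\end{proof}

\begin{corollary}\label{cor:opt}
Let $q_{\min}$ be the smallest size of a field over which a per-symbol access-optimal $(k+l^I,k;\zeta k+l^F,\zeta k)$ MDS convertible code exists. For every prime power $Q\geq l^I-1$,
$$\zeta k+1\leq q_{\min}\leq\max\{Q^{\zeta},\,4Q\zeta k\}.$$
Moreover, if $\zeta,l^I,l^F$ are fixed and $k\to\infty$, then $q_{\min}=(1+o(1))\zeta k$.
\end{corollary}

\begin{proof}
Puncture $\mathcal{C}^F$ to length $\zeta k+2$. The result has distance $3$, so the Hamming bound gives $1+(\zeta k+2)(q-1)\leq q^2$. Thus $q\geq\zeta k+1$.

Let $q=Q^m$. The proper subfields of $\F_q$ that contain $\F_Q$ have at most $\sum_{1\leq t\leq m/2}Q^t\leq2\sqrt q$ elements in total. Hence $N_Q(m)\geq(q-2\sqrt q)/m$. Take the least $m\geq\zeta$ with $Q^m\geq4\zeta k$. Then $16\leq q\leq\max\{Q^\zeta,4Q\zeta k\}$ and
$$\Big\lfloor\frac m\zeta\Big\rfloor N_Q(m)\geq\frac{m}{2\zeta}\cdot\frac{q}{2m}\geq k,$$
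so Theorem \ref{thm:frob} applies.

For the last claim, take $m=\zeta$ and let $Q\geq l^I-1$ be the least prime with $Q^\zeta-2Q^{\zeta/2}\geq\zeta k$. The ratio of consecutive primes tends to $1$, so $Q^\zeta=(1+o(1))\zeta k$.
\end{proof}

\subsection{A family of linear codes}

We now use only maps from $\PGL_2$. For $l^F=2$, the dilations fix $0$ and $\infty$, so any $\zeta$ can be handled. For $l^F\geq3$, only boundedly many maps satisfy Condition 1.

\begin{definition}
For $3\leq l^F\leq l^I$, let $\Lambda(l^I,l^F)$ be the maximum of
$$\big|\{\varphi\in\PGL_2(\F):\ \varphi^{-1}(z_j)\in Y\text{ for all }j\in[l^F]\}\big|$$
over all finite fields $\F$, all $l^I$-subsets $Y\subseteq\PP^1(\F)$ and all distinct $z_1,\ldots,z_{l^F}\in\PP^1(\F)$. We write $\Lambda(l)=\Lambda(l,l)$.
\end{definition}

Three points determine $\varphi$, so $\Lambda(l^I,l^F)\leq l^I(l^I-1)(l^I-2)$. Equality holds when $l^F=3$. It also holds when $l^I-1$ is a prime power, by taking $Y=\PP^1(\F_{l^I-1})$. The following lemma is proved in the appendix.

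\begin{lemma}\label{lem:Lambda}
For $l\geq3$, the value $\Lambda(l)$ is given by the first applicable line of
$$\Lambda(l)=\begin{cases}
l(l-1)(l-2),&\text{if $l-1$ is a prime power};\\
l(l-1),&\text{if $l$ is a prime power};\\
l(Q+1),&\text{if $l=Q^2-Q$ for a prime power $Q$};\\
60,&\text{if $l=22$};\\
2l,&\text{otherwise}.
\end{cases}$$
\end{lemma}

\begin{theorem}\label{thm:lin}
Fix $3\leq l^F\leq l^I$ and $\zeta\leq\Lambda(l^I,l^F)$. Then there are per-symbol access-optimal MDS convertible codes with $q=O(k)$ in which both codes are RS codes.
\end{theorem}

\begin{proof}
Fix a field $\F$, a set $Y$, points $z_j$ and $\zeta$ distinct maps $\varphi_i\in\PGL_2(\F)$ satisfying Condition 1. Let $\F_q$ be the smallest extension of $\F$ with $q\geq l^I+\zeta^2k$. Then $q=O(k)$.

We choose $X$ greedily. Discard $Y$ and the at most $\zeta(\zeta-1)$ points at which two of the maps agree. After choosing a point $x$, discard the at most $\zeta^2$ points $\varphi_{i'}^{-1}\varphi_i(x)$, which include $x$ itself. Fewer than $l^I+\zeta^2k$ points are discarded before the $k$-th choice. So we obtain $k$ points satisfying Condition 2, and Theorem \ref{thm:cons} applies.
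\end{proof}

\section{Lower bounds on the field size of linear codes}\label{sec:lb}

In this section, we show that the range of $\zeta$ in Theorem \ref{thm:lin} is best possible, even if the final code is an arbitrary linear MDS code. Throughout, $(\mathcal{C}^I,\mathcal{C}^F)$ is a per-symbol access-optimal pair of linear codes with $l^F\geq3$. Their parity matrices are $\mathbf{P}^I$ and $\mathbf{P}^F$. The $i$-th \emph{block} of $\mathbf{P}^F$ consists of the $k$ rows belonging to the $i$-th initial codeword.

The proof has two parts. First, we show that above the threshold two blocks lie on different conics. Then we show that this forces a large field.

\begin{lemma}\label{lem:block}
Each block of $\mathbf{P}^F$ consists of $l^F$ distinct columns of $\mathbf{P}^I$, in some order, multiplied by nonzero scalars.
\end{lemma}

\begin{proof}
Set all initial codewords except the $i$-th to zero. The $j$-th new parity symbol is then a linear form in the $i$-th message. It is a function of the one symbol that is read, which is also a linear form. So it vanishes on the kernel of that form and is a multiple of it. All entries of $\mathbf{P}^F$ are nonzero and $k\geq2$, so the multiplier is nonzero and the symbol read is a parity symbol. Different values of $j$ use different parity symbols, since otherwise a $2\times2$ minor of $\mathbf{P}^F$ would vanish.
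\end{proof}

Suppose now that $\mathcal{C}^I$ is an RS code, with message points $X$ and parity points $Y$. After scaling rows, the row of block $i$ indexed by $x\in X$ is
\begin{equation}\label{eq:row}
\Big(\frac1{f_{i,1}(x)},\ldots,\frac1{f_{i,l^F}(x)}\Big),\qquad f_{i,j}(u)=\frac{\langle u,y_{i,j}\rangle}{D_{i,j}},
\end{equation}
where $D_{i,j}\in\F_q^*$ and $y_{i,1},\ldots,y_{i,l^F}\in Y$ are distinct. For fixed $i$, the linear forms $f_{i,j}$ are pairwise independent. Define the $2$-dimensional space
$$V_i=\{(f_{i,1}(u),\ldots,f_{i,l^F}(u)):\ u\in\F_q^2\}.$$
It is the row space of the entrywise inverse of block $i$.

\begin{lemma}\label{lem:struct}
Let $\mathcal{C}^I$ be an RS code.
\begin{itemize}
\item[1)] If $V_1=\cdots=V_\zeta$, then $\zeta\leq\Lambda(l^I,l^F)$.
\item[2)] Otherwise, there are two distinct smooth conics in $\PP^2(\F_q)$ and disjoint sets $S,T$ of $k$ points, one on each conic, such that no three points of $S\cup T$ are collinear.
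\end{itemize}
\end{lemma}

\begin{proof}
1) For each $i$ there is an invertible matrix $\mathbf{M}_i$ with $f_{i,j}(u)=f_{1,j}(\mathbf{M}_iu)$ for all $j$ and $u$. Taking $u=y_{i,j}$ shows that $\mathbf{M}_i$ sends the point $y_{i,j}\in Y$ to the point $z_j=y_{1,j}$. If $\mathbf{M}_i$ and $\mathbf{M}_{i'}$ were proportional for some $i\neq i'$, then $\mathbf{P}^F$ would have two proportional rows. So the $\mathbf{M}_i$ give $\zeta$ distinct elements of $\PGL_2(\F_q)$, all counted in the definition of $\Lambda$.

2) Suppose $V_1\neq V_2$. Each $V_i$ projects isomorphically onto the first two coordinates. Hence $V_1$ and $V_2$ have different projections onto the coordinates $\{1,2,j\}$ for some $j$, say $j=3$. For $i=1,2$, there is a relation $\sum_{j=1}^3\alpha_{i,j}f_{i,j}=0$ with all $\alpha_{i,j}\neq0$, and the two coefficient vectors are not proportional. By (\ref{eq:row}), the rows of block $i$, restricted to the first three columns, lie on the conic
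$$\alpha_{i,1}t_2t_3+\alpha_{i,2}t_1t_3+\alpha_{i,3}t_1t_2=0.$$
These two conics are smooth and distinct. Since $\mathbf{P}^F$ is superregular, any three of the $2k$ restricted rows are linearly independent.
\end{proof}

We next study the configuration in part 2). Choose coordinates so that the conic $C$ containing $S$ is $\{(u_0^2,u_0u_1,u_1^2)\}$, and identify $C$ with $\PP^1$. The line through two points $u,v$ of $C$, or the tangent if $u=v$, has the equation
\begin{equation}\label{eq:chord}
u_1v_1z_0-(u_0v_1+u_1v_0)z_1+u_0v_0z_2=0.
\end{equation}
For a point $z\notin C$, this equation says that $v=\tau_z(u)$, where $\tau_z\in\PGL_2$ is given by
$$\mathbf{Z}=\begin{pmatrix}-z_1&z_0\\-z_2&z_1\end{pmatrix}.$$
This matrix is invertible and has trace zero, so $\tau_z^2=1$. The map $z\mapsto\tau_z$ is injective.

Parametrize the second conic $C'$, apart from one point, as $z(t)$, where the coordinates are polynomials over $\F_q$ of degree at most $2$. Write $\mathbf{Z}(t)$ for the corresponding matrix. Let $T_0$ be obtained from $T$ by deleting the point missed by the parametrization, the at most four points of $C\cap C'$, and the point with $\tau_z=1$ if there is one. Then $|T_0|\geq k-6$.

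\begin{lemma}\label{lem:energy}
For $g\in\PGL_2(\F_q)$, let $\nu(g)$ be the number of triples $(z,z',z'')\in T_0^3$ with $\tau_z\tau_{z'}\tau_{z''}=g$. Then $\sum_g\nu(g)^2\leq418|T_0|^3$.
\end{lemma}

\begin{proof}
We work over the algebraic closure. Let $\Gamma=\{\tau_{z(t)}:z(t)\notin C\}$, and let $\Gamma^2$ be the set of products of two elements of $\Gamma$.

\emph{Step 1.} Any $g\neq1$ has at most two representations $g=\tau_z\tau_{z'}$ with factors in $\Gamma$. Indeed, $\tau_zg=\tau_{z'}$ gives $\mathrm{tr}(\mathbf{Z}g)=0$. As $g$ is not scalar, this is a nontrivial linear equation in $z$, and it has at most two solutions on $C'$. Also, $z$ determines $z'$.

It follows that $\nu(g)\leq3|T_0|$ for every $g$. Each first factor different from $g$ contributes at most two triples, and a first factor equal to $g$ contributes at most $|T_0|$.

\emph{Step 2.} The forms of degree $19$ in the four entries of a matrix make up a space of dimension $1540$. Substituting $\mathbf{Z}(t)\mathbf{Z}(t')$ maps this space into a space of dimension $39^2=1521$. So some nonzero form vanishes identically on $\mathbf{Z}(t)\mathbf{Z}(t')$, and so does one of its irreducible factors $F$. Let $\Sigma=\{g\in\PGL_2:F(g)=0\}$. This is an irreducible surface containing $\Gamma^2$. By Step 1, $\Gamma^2$ has dimension $2$, so it is dense in $\Sigma$.

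We claim that
$$\Phi(t_0,t_1,t_2,t_3)=F\big(\mathbf{Z}(t_0)\mathbf{Z}(t_1)\mathbf{Z}(t_2)\mathbf{Z}(t_3)\big)$$
is not the zero polynomial. Otherwise $\Gamma^2\cdot\Gamma^2\subseteq\Sigma$, and by density $\Sigma\cdot\Sigma\subseteq\Sigma$. The set $\Gamma^2$ is closed under inversion, hence so is $\Sigma$. Thus $\Sigma$ is a connected algebraic group of dimension $2$. Such a group is solvable, so it fixes a point $u\in\PP^1$ by the Borel fixed point theorem \cite{Borel}. Then all elements of $\Gamma$ send $u$ to the same point $v$. By (\ref{eq:chord}), $C'$ lies in a line, which is absurd.

\emph{Step 3.} Call $g$ \emph{exceptional} if $F(\mathbf{Z}(t)g)$ is the zero polynomial in $t$. Every element of $\Gamma$ is exceptional. Suppose that $g$ is not exceptional and $\tau_z\tau_{z'}\tau_{z''}=g$. Then $\tau_zg\in\Sigma$, which leaves at most $38$ choices for $z$. Moreover, $\tau_zg\neq1$. By Step 1, $\nu(g)\leq76$.

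Fix $t_0$ so that $\Phi(t_0,\cdot,\cdot,\cdot)$ is nonzero. It has total degree at most $114$, and it vanishes at every triple whose product is exceptional. By the Schwartz--Zippel lemma, $T_0^3$ contains at most $114|T_0|^2$ such triples. Therefore,
$$\sum_g\nu(g)^2\leq76|T_0|^3+3|T_0|\cdot114|T_0|^2=418|T_0|^3.\qedhere$$
\end{proof}

We pass from this count to an eigenvalue bound by the multiplicity argument of Sarnak and Xue \cite{SX91}. Bourgain \cite{Bou12} used expansion in $\mathrm{SL}_2$ in a similar spirit for incidence problems.

\begin{lemma}\label{lem:conics}
In the situation of Lemma \ref{lem:struct}, part 2), we have $q+1\geq k^{9/8}/5$.
\end{lemma}

\begin{proof}
The claim is immediate if $k<12$ or $k^2<4(q+1)$, so assume that neither holds. Let $\mathbf{A}$ be the sum of the permutation matrices of the maps $\tau_z$, $z\in T_0$, acting on $\PP^1(\F_q)$. This matrix is symmetric, and its row sums equal $|T_0|$. Let $\rho$ be its norm on the space $W$ of vectors orthogonal to the constants.

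If $u$ and $\tau_z(u)$ are distinct points of $S$, then they are collinear with $z$, which is excluded. Each $\tau_z$ has at most two fixed points. Hence the indicator vector $\mathbf{1}_S$ satisfies
$$2|T_0|\geq\mathb{1}_S^T\mathbf{A}\mathbf{1}_S\geq\frac{|T_0|k^2}{q+1}-\rho k.$$
As $k^2\geq4(q+1)$, we obtain $\rho\geq|T_0|k/(2(q+1))$.

The group $\PGL_2(\F_q)$ acts $2$-transitively, so $W$ is an irreducible representation of dimension $q$. The group algebra element $\sum_g\nu(g)g$ acts on $W$ as $\mathbf{A}^3$. By Plancherel's identity and Lemma \ref{lem:energy},
$$q\rho^6\leq q\cdot\mathrm{tr}(\mathbf{A}^6|_W)\leq(q^3-q)\sum_g\nu(g)^2\leq418q^3|T_0|^3.$$
Combining the two bounds gives $|T_0|^3k^6\leq64\cdot418\,(q+1)^8$. Since $|T_0|\geq k/2$, we get $k^9\leq214016\,(q+1)^8<5^8(q+1)^8$.
\end{proof}

Theorem \ref{thm:lin} and Lemmas \ref{lem:struct} and \ref{lem:conics} now give the threshold.

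\begin{theorem}\label{thm:main}
Fix $\zeta\geq2$ and $3\leq l^F\leq l^I$. Consider per-symbol access-optimal MDS convertible codes in which $\mathcal{C}^I$ is an RS code and $\mathcal{C}^F$ is linear.
\begin{itemize}
\item[1)] If $\zeta\leq\Lambda(l^I,l^F)$, such codes exist with $q=O(k)$.
\item[2)] If $\zeta>\Lambda(l^I,l^F)$, every such code satisfies $q+1\geq k^{9/8}/5$.
\end{itemize}
\end{theorem}

\begin{remark}
The assumption on $\mathcal{C}^I$ cannot simply be dropped. For three parities in characteristic two, the linear codes of \cite{CMR24} have linear field size for every $\zeta$.
\end{remark}

With more parities and more blocks, we get a nearly quadratic bound. We use a standard spectral incidence bound (see \cite{Vinh11}) and include its proof.

\begin{lemma}\label{lem:inc}
If $s$ points and $s$ hyperplanes of $\PP^d(\F_q)$ have no incidence between them, then $s\leq q^{(d+1)/2}$.
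\end{lemma}

\begin{proof}
Let $\theta_i=(q^{i+1}-1)/(q-1)$. The incidence matrix $\mathbf{N}$ has row and column sums $\theta_{d-1}$. It satisfies $\mathbf{N}\mathbf{N}^T=q^{d-1}\mathbf{I}+\theta_{d-2}\mathbf{J}$, where $\mathbf{J}$ is the all-one matrix. Splitting the two indicator vectors into their constant and mean-zero parts gives
$$0\geq\frac{\theta_{d-1}s^2}{\theta_d}-q^{(d-1)/2}s\Big(1-\frac s{\theta_d}\Big).$$
So $s\,(\theta_{d-1}+q^{(d-1)/2})\leq q^{(d-1)/2}\theta_d$. Now use $\theta_d=q\theta_{d-1}+1\leq q(\theta_{d-1}+q^{(d-1)/2})$.
\end{proof}

\begin{theorem}\label{thm:quad}
Let $d\geq2$, $2d+1\leq l^F$ and $\zeta>l^I(l^I-1)\cdots(l^I-2d)$. If $\mathcal{C}^I$ is an RS code and $\mathcal{C}^F$ is linear, then every per-symbol access-optimal MDS convertible code satisfies
$$q\geq\binom{\lfloor(k-1)/2\rfloor}{d}^{2/(d+1)}=\Omega_d\big(k^{2d/(d+1)}\big).$$
\end{theorem}

\begin{proof}
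By the pigeonhole principle, two blocks, say the first two, use the same parity points $J=\{y_1,\ldots,y_{2d+1}\}$ in the first $2d+1$ columns, in the same order. We keep only these columns. Change coordinates so that one point of $X$ is $\infty$, and delete it from $X$. After scaling rows and columns, the rows of the two blocks are
$$\Big(\frac1{y_j-x}\Big)_j\quad\text{and}\quad\Big(\frac{D_j}{y_j-x}\Big)_j,\qquad x\in X,$$
with $D_j\neq0$. Any $2d+1$ of these rows are linearly independent.

We use two standard facts. First, for $A\subseteq X$, partial fractions show that the rows of the first block indexed by $A$ span $\{(g(y_j)/h_A(y_j))_j:\deg g<|A|\}$. Second, the dual of $\{(g(y_j))_j:\deg g<a\}$ is $\{(g(y_j)/h_J'(y_j))_j:\deg g<2d+1-a\}$.

Fix $x_0\in X$. On the polynomials of degree at most $d$, define the bilinear form
$$B(f,g)=\sum_{j=1}^{2d+1}\frac{D_j\,f(y_j)\,g(y_j)}{(y_j-x_0)\,h_J'(y_j)}.$$

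We first show that $B$ is nondegenerate. Suppose that $f\neq0$ and $B(f,g)=0$ for all $g$. By the second fact, $D_jf(y_j)/(y_j-x_0)=w(y_j)$ for all $j$, where $\deg w<d$. Choose $U\subseteq X\setminus\{x_0\}$ with $|U|=d$. Then
$$\frac{D_jf(y_j)}{h_{U\cup\{x_0\}}(y_j)}=\frac{w(y_j)}{h_U(y_j)}\qquad\text{for all }j.$$
The left side is a nontrivial combination of $d+1$ rows of the second block. The right side is a combination of $d$ rows of the first. This contradicts their independence.

Now let $A_1,A_2\subseteq X$ be disjoint $d$-sets, and put $A=A_1\cup A_2$. The $2d$ rows of the first block indexed by $A$ span the hyperplane orthogonal to $(h_A(y_j)/h_J'(y_j))_j$. Row $x_0$ of the second block is not in this hyperplane. This says exactly that $B(h_{A_1},h_{A_2})\neq0$.

Let $A_1$ and $A_2$ range over the $d$-subsets of two disjoint parts of $X$, each of size $\lfloor(k-1)/2\rfloor$. Distinct monic polynomials are not proportional, and $B$ is nondegenerate. So we obtain $\binom{\lfloor(k-1)/2\rfloor}{d}$ points $h_{A_1}$ of $\PP^d(\F_q)$ and equally many hyperplanes $B(\cdot,h_{A_2})=0$, with no incidence. Lemma \ref{lem:inc} completes the proof.
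\end{proof}

Finally, when the final code is very long, no assumption on the initial code is needed. We use a theorem of Thas \cite{Thas68}: if $q$ is odd, $l\geq3$ and $n>q-\sqrt q/4+l$, then every linear MDS code of length $n$ and redundancy $l$ over $\F_q$ is an RS code.

\begin{corollary}\label{cor:sep}
Let $l^I=l^F=l\geq3$, let $\zeta>\Lambda(l)$ be a prime, and let $Q\geq l-1$ be an odd prime power. Put $q=Q^\zeta$ and $k=(q-Q)/\zeta$. Then a per-symbol access-optimal MDS convertible code over $\F_q$ exists, but none exists in which both codes are linear.
\end{corollary}

\begin{proof}
Since $\zeta$ is prime, $k=N_Q(\zeta)$, and existence follows from Theorem \ref{thm:frob}. Suppose that both codes are linear. As $\zeta\geq7$ and $Q\geq3$, we have $Q<\sqrt q/4$. The final code has length $q-Q+l$, so it is an RS code by the theorem of Thas. Thus $\mathbf{P}^F$ is a Cauchy matrix. By Lemma \ref{lem:block} and $l^I=l^F$, so is $\mathbf{P}^I$. The entrywise inverse of a Cauchy matrix has rank at most $2$, so all the spaces $V_i$ coincide. Lemma \ref{lem:struct} gives $\zeta\leq\Lambda(l)$, a contradiction.
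\end{proof}

\section{Conclusion and further research}\label{sec:con}

For fixed numbers of merged codewords and parities, per-symbol access-optimality costs asymptotically nothing in field size. For RS coded data, the price is linearity: once $\zeta$ exceeds $\Lambda(l^I,l^F)$, a final code that is linear over the whole field needs a superlinear field size. The following questions remain open.
\begin{enumerate}
\item For $l^F\geq3$, at most $l^I(l^I-1)(l^I-2)\log_2q$ semilinear maps satisfy Condition 1. So, for fixed $l^I$, Construction I cannot reach linear field size when $\zeta$ grows faster than $\log k$. Can any code do so?
\item For large $l^F$ and $\zeta$, do linear codes need a superlinear field size whatever the initial code is? Corollary \ref{cor:sep} only covers lengths very close to $q$.
\item What is the true exponent above the threshold? Our lower bounds stay below $2$, while the general upper bound in \cite{CMR24} has exponent $l^F$.
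\end{enumerate}

\appendices
\section{Proof of Lemma \ref{lem:Lambda}}

When $l^I=l^F=l$, the maps counted by $\Lambda$, if there are any, form a coset of the stabilizer of $Y$. So $\Lambda(l)$ is the largest order of a subgroup $G$ of $\PGL_2$ over a finite field that preserves a set $Y$ of $l$ points.

The five values are attained, in order, by
\begin{itemize}
\item $\PGL_2(\F_{l-1})$ acting on $\PP^1(\F_{l-1})$;
\item the affine group of $\F_l$ acting on $\F_l$;
\item $\PGL_2(\F_Q)$ acting on $\F_{Q^2}\setminus\F_Q$;
\item $A_5\leq\PGL_2(\F_9)$ acting on the union of its orbits of sizes $10$ and $12$;
\item the dihedral group of order $2l$ acting on the $l$-th roots of unity, in a characteristic not dividing $l$.
\end{itemize}

For the upper bound, the first line is the general bound $l(l-1)(l-2)$. So assume that $l-1$ is not a prime power. The next three cases are mutually exclusive, and each value is at least $2l$. We may therefore assume that $|G|>2l$. Then $Y$ is a union of \emph{short} orbits, meaning orbits of size less than $|G|$.

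We use Dickson's classification of the finite subgroups of $\PGL_2(\overline{\F}_p)$, together with their short orbits \cite{VM80}. The possibilities are the following.
\begin{enumerate}
\item $G$ is cyclic of order prime to $p$, with two short orbits of size $1$. This is impossible since $l\geq3$.
\item $G$ is dihedral of order $2n$, with one short orbit of size $2$ and one or two of size $n$. Then $l\geq n$, contrary to $|G|>2l$.
\item $G$ has order $p^tn$ with $n\mid p^t-1$, and its short orbits have sizes $1$ and, if $n>1$, $p^t$. Then $l=p^t$ and $|G|\leq l(l-1)$.
\item $G$ is $A_4$, $S_4$ or $A_5$, of order prime to $p$, with short orbits of sizes $(4,4,6)$, $(6,8,12)$ or $(12,20,30)$. Then $|G|>2l$ forces $l\in\{4,6,8,12,20\}$. In each case $l-1$ is a prime, which is excluded.
\item $G$ is $A_5$ and $p=3$, with short orbits of sizes $10$ and $12$. Then $l=22$ and $|G|=60$.
\item $G$ is $\mathrm{PSL}_2(\F_Q)$ or $\PGL_2(\F_Q)$ for a power $Q$ of $p$, with short orbits of sizes $Q+1$ and $Q^2-Q$. The values $l=Q+1$ and $l=Q^2+1$ are excluded. So $l=Q^2-Q$ and $|G|\leq Q^3-Q=l(Q+1)$.
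\end{enumerate}
This proves the lemma.

\end{document}
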